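\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}

\title[Malle's Conjecture for Random Groups with Local Data]{A Short Proof of Malle's Conjecture\\for Random Groups with Local Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

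\begin{document}

\begin{abstract}
Using a law of large numbers for categories, Alberts showed that a random group with local data whose moments are of Malle--Bhargava type satisfies Malle's conjecture in a probabilistic sense. We give a short direct proof from the mean and variance of the counting function. It yields the asymptotic almost surely whenever $G$ is generated by its minimal index elements, where previously only convergence in probability was known in general. The proof allows any multiplicative normalization of the moments. This generality is needed: we show that no random group has the normalization originally proposed, and we construct one for which the factor coming from roots of unity is removed.
\end{abstract}

\maketitle

\section{Introduction}

One way to predict the behavior of a group arising in number theory is to replace it by a random group with the same visible structure. The Cohen--Lenstra heuristics \cite{CL84}, as interpreted by Friedman--Washington \cite{FW89}, do this for class groups. Alberts \cite{Alb23} proposed doing the same for the absolute Galois group of a number field $K$, in order to model Malle's conjecture \cite{Mal02,Mal04}. For a nontrivial transitive group $G\subseteq S_n$, that conjecture predicts that
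\[
\#\{\pi\in\Surj(\Gal(\overline K/K),G):|\disc(\pi)|\le X\}
\]
is asymptotic to a constant times $X^{1/a}(\log X)^{b-1}$. Here $a$ is the least index of a nonidentity element of $G$, and $b$ is the number of $K$-conjugacy classes of index $a$. Our purpose is to give a short proof of Alberts's main counting theorem \cite[Theorem 1.2]{Alb23}.

A \textbf{group with local data} is a profinite group $\sG$ with a homomorphism $\phi_p:G_{K_p}\to\sG$ for each place $p$ of $K$. For a homomorphism $\pi$ from $\sG$ to a finite group $H$, we put $\pi_p=\pi\phi_p$, and we call $\pi$ unramified at a finite place $p$ if $\pi_p$ kills inertia. Given a finite set of places $S$ containing the set $P_\infty$ of infinite places, and given $\psi\in\prod_{p\in S}\Hom(G_{K_p},H)$, let
\[
\Epi(\sG,(H,S,\psi))=\{\pi\in\Surj(\sG,H):\pi_p=\psi_p\text{ for }p\in S,\ \pi\text{ unramified outside }S\}.
\]
We say that a random group with local data has \textbf{Malle--Bhargava moments with normalization $\kappa$} if the sizes of these sets are random variables and
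\begin{equation}\label{eq:moments}
\E\,\#\Epi(\sG,(H,S,\psi))=\kappa(H)\,|H|^{-|S|}\qquad\text{for all }(H,S,\psi),
\end{equation}
where $\kappa$ is a positive function on isomorphism classes of finite groups satisfying $\kappa(H\times H')=\kappa(H)\kappa(H')$. The measure $\mu_K^{\rm MB}$ of \cite[Theorem 1.1]{Alb23} is specified by its moments, which are of this form with
\[
\kappa^{\rm MB}(H)=\frac{|H|}{|H^{\rm ab}[m]|},\qquad m=\#\{\text{roots of unity in }K\}.
\]

\begin{theorem}\label{thm:main}
Let $K$ be a number field, $G\subseteq S_n$ a nontrivial transitive group, and $\sG$ a random group with local data having Malle--Bhargava moments with normalization $\kappa$. Put $N(X)=\#\{\pi\in\Surj(\sG,G):|\disc(\pi)|\le X\}$. Then the following hold as $X\to\infty$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, we have $N(X)/X^{1/a+\epsilon}\to0$ almost surely.
\item[(ii)] If $G$ is generated by its elements of index $a$, then
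\[
\frac{N(X)}{cX^{1/a}(\log X)^{b-1}}\longrightarrow1\qquad\text{almost surely},
\]
where, with $\rho_K=\operatorname{Res}_{s=1}\zeta_K(s)$,
\begin{align*}
c={}&\frac{\kappa(G)\,\rho_K^{\,b}}{a^{b-1}(b-1)!}\prod_{p\mid\infty}\frac{|\Hom(G_{K_p},G)|}{|G|}\\
&\cdot\prod_{p\nmid\infty}\Bigg[\frac{(1-|p|^{-1})^b}{|G|}\sum_{f\in\Hom(G_{K_p},G)}|\disc(f)|^{-1/a}\Bigg].
\end{align*}
\end{itemize}
\end{theorem}

For $\kappa=\kappa^{\rm MB}$ the constant $c$ equals Alberts's $c(K,G)$, and Theorem \ref{thm:main} contains all three parts of \cite[Theorem 1.2]{Alb23}. The first part is (i). The second is (ii) with convergence in probability. The third is the conclusion of (ii) under the hypothesis that each proper normal subgroup either contains no element of index $a$ or omits at least two $K$-conjugacy classes of index $a$. The subgroup generated by the elements of index $a$ is normal and does neither, so that hypothesis implies ours. The converse fails, for example for $S_3\times S_3\subseteq S_9$. In Theorem \ref{thm:general} we also allow other orderings and finitely many local conditions, as in \cite[Theorem 6.1]{Alb23}.

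We keep $\kappa$ arbitrary because the existence of $\mu_K^{\rm MB}$, asserted in \cite[Theorem 1.1]{Alb23}, needs a correction.

\begin{theorem}\label{thm:exist}
Let $K$ be a number field.
\begin{itemize}
\item[(i)] No random group with local data satisfies \eqref{eq:moments} with $\kappa=\kappa^{\rm MB}$.
\item[(ii)] There is a random group with local data satisfying \eqref{eq:moments} with $\kappa(H)=|H|$.
\end{itemize}
\end{theorem}

Thus \cite[Theorem 1.2]{Alb23} does follow from the stated moments, but with that exact normalization it has no instances. For the random group in (ii), all of its conclusions hold with $c(K,G)$ multiplied by $|G^{\rm ab}[m]|$. Theorem \ref{thm:main} applies to every distribution with the given moments, so we neither use nor prove uniqueness.

\subsection{Background and Earlier Work}

The moments \eqref{eq:moments} express the Malle--Bhargava principle \cite{Bha07,Woo19}, which predicts global counts by multiplying local ones. For actual number fields the prediction can fail, as Kl\"uners showed \cite{Klu05}. Loughran--Santens \cite{LS26} conjecture a leading constant involving a Brauer group, and it agrees with Alberts's constant when that group is trivial. Theorem \ref{thm:exist}(i) concerns only the random model and does not contradict their conjecture.

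The only earlier proof of the counting theorem that we know is the original one. It places groups with local data in the framework of Sawin--Wood \cite{SW22} and applies the law of large numbers for categories from \cite{Alb22}. We retain two ideas from it. The mean is read off from the Malle--Bhargava Euler product. Pairs of surjections are sorted by their image $H\le G\times G$, whose contribution is governed by the intersections of $H$ with the two factors \cite[Lemma 6.4]{Alb23}. The proof is shortened in three places.
\begin{enumerate}
\item The upper bound is deduced from the mean alone. In \cite{Alb23} it uses mixed moments of arbitrarily high order.
\item The pairs with image $G\times G$ contribute exactly the square of the mean. Using this directly removes the need for epi-products, for tracking the subgroup generated by the local data, and for estimates with infinitely many local conditions.
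\item For the other pairs we keep both conditions $|\disc(\pi_i)|\le X$. In \cite{Alb23} they are relaxed to a bound of $X^2$ on the product. That requires auxiliary orderings and can lose a factor of $\log X$, and this loss is the reason for the separate, stronger hypothesis for almost sure convergence.
\end{enumerate}
The passage from a variance bound to almost sure convergence through a subsequence and monotonicity is classical; see Etemadi \cite{Ete81}. It also underlies \cite{Alb22}. The approximating groups used for Theorem \ref{thm:exist}(ii) are essentially those of \cite[Section 3]{Alb23} with one relation omitted, and the use of Haar random relations and finite truncations follows Liu--Wood \cite{LW20}.

\subsection{Layout of the Paper}

Section \ref{sec:mean} converts expected counts of surjections into counts of ramification types and estimates these. Section \ref{sec:var} bounds the variance and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:exist} proves Theorem \ref{thm:exist} and is not used in the earlier sections.

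\subsection{Notation}

Homomorphisms are continuous, and products over places are ordered by norm. Implied constants may depend on $K$, $G$, $\kappa$ and the ordering.
\begin{align*}
G_{K_p}&=\Gal(\overline K_p/K_p)\\
|p|&=\text{the absolute norm of a finite place }p\\
\ind(g)&=n-\#\{\text{orbits of }g\},\text{ the index of }g\in S_n\\
|\disc(f)|&=\text{the norm of the discriminant of the \'etale algebra of }f:G_{K_p}\to S_n\\
|\disc(\pi)|&=\textstyle\prod_{p\nmid\infty}|\disc(\pi_p)|\in[1,\infty]\\
\Gamma&=\Gal(K(\mu_{|G|})/K)\subseteq(\Z/|G|\Z)^\times
\end{align*}
The group $\Gamma$ permutes the conjugacy classes of $G$ by taking powers. A \textbf{$K$-conjugacy class} is the union of the classes in one orbit.

\section{Multiplicative orderings and the first moment}\label{sec:mean}

In this section and the next, $G$ is any nontrivial finite group and $\sG$ satisfies \eqref{eq:moments}. We define the general counting function and compute its mean.

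\subsection{Orderings and local conditions}

For a finite place $p$, the tame quotient of $G_{K_p}$ has the profinite presentation
\begin{equation}\label{eq:tame}
\langle\sigma_p,\tau_p\mid\sigma_p\tau_p\sigma_p^{-1}=\tau_p^{|p|}\rangle,
\end{equation}
where $\tau_p$ generates inertia \cite[Section 7.5]{NSW08}. Every homomorphism to a group of order prime to $|p|$ factors through this quotient.

\begin{definition}
An \textbf{ordering} consists of
\begin{itemize}
\item[(a)] a finite set of places $S_0$ containing $P_\infty$ and the places dividing $|G|$;
\item[(b)] a weight $w:G\to\Z_{\ge0}$ that is constant on $K$-conjugacy classes and vanishes exactly at the identity;
\item[(c)] for each $p\in S_0$, a nonempty set $\Sigma_p\subseteq\Hom(G_{K_p},G)$ and a function $D_p:\Sigma_p\to[1,\infty)$.
\end{itemize}
For $p\notin S_0$ we put $\Sigma_p=\Hom(G_{K_p},G)$ and $D_p(f)=|p|^{w(f(\tau_p))}$. The counting function of the ordering is
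\[
N(X)=\#\Big\{\pi\in\Surj(\sG,G):\pi_p\in\Sigma_p\text{ for all }p,\ \prod_pD_p(\pi_p)\le X\Big\}.
\]
\end{definition}

Let $a=\min_{g\ne1}w(g)$, let $b$ be the number of $K$-conjugacy classes of weight $a$, and put
\[
\lambda_p=\frac1{|G|}\sum_{f\in\Sigma_p}D_p(f)^{-1/a},\qquad
c=\frac{\kappa(G)\,\rho_K^{\,b}}{a^{b-1}(b-1)!}\prod_{p\mid\infty}\lambda_p\prod_{p\nmid\infty}(1-|p|^{-1})^b\lambda_p.
\]
The discriminant is the ordering with $w=\ind$, no local conditions, $D_p(f)=|\disc(f)|$ at finite places, and $D_p=1$ at infinite places. In that case $N(X)$, $a$, $b$ and $c$ are as in Theorem \ref{thm:main}. The product of ramified primes corresponds to $w=1$ on $G\setminus\{1\}$.

A surjection counted by $N(X)$ is unramified outside $S_X=S_0\cup\{p:|p|\le X\}$. Therefore $N(X)$ is a finite sum of random variables,
\begin{equation}\label{eq:sum}
N(X)=\sum_{\psi\in\Psi_X}\#\Epi(\sG,(G,S_X,\psi)),
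\end{equation}
where $\Psi_X$ is the set of $\psi\in\prod_{p\in S_X}\Sigma_p$ with $\prod_{p\in S_X}D_p(\psi_p)\le X$.

\subsection{Ramification types}

Let $H$ be $G$ or a subgroup of $G\times G$. An \textbf{$H$-type} is a family $t=(t_p)_{p\notin S_0}$ of conjugacy classes of $H$, all but finitely many trivial, such that $t_p^{|p|}=t_p$. By \eqref{eq:tame}, a homomorphism $\pi:\sG\to H$ ramified at finitely many places has a type, in which $t_p$ is the class of $\pi_p(\tau_p)$. All types occur equally often on average.

\begin{lemma}\label{lem:types}
Let $t$ be an $H$-type and $\psi\in\prod_{p\in S_0}\Hom(G_{K_p},H)$. The expected number of surjections $\pi:\sG\to H$ of type $t$ with $\pi_p=\psi_p$ for all $p\in S_0$ is $\kappa(H)|H|^{-|S_0|}$.
\end{lemma}

\begin{proof}
For $p\notin S_0$ and $y\in t_p$, the solutions $x\in H$ of $xyx^{-1}=y^{|p|}$ form a coset of the centralizer of $y$, which has order $|H|/|t_p|$. So exactly $|H|$ homomorphisms $G_{K_p}\to H$ send $\tau_p$ into $t_p$. Take $S=S_0\cup\{p:t_p\ne1\}$ and sum \eqref{eq:moments} over the $|H|^{|S|-|S_0|}$ resulting choices of local data.
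\end{proof}

The size of a $G$-type $t$ is $|t|=\prod_{p\notin S_0}|p|^{w(t_p)}$. For a normal subgroup $U$ of $G$, let
\[
A_U(X)=\#\{G\text{-types }t:\ t_p\subseteq U\text{ for all }p,\ |t|\le X\}.
\]

\subsection{Applying a Tauberian theorem}

We use the meromorphic continuation of $\zeta_K$ and two other classical facts.
\begin{itemize}
\item[(T)] Let $F(s)=\sum_{k\ge1}f_kk^{-s}$ have nonnegative coefficients and converge for $\re s>\alpha>0$. Suppose that for some integer $\beta\ge1$ the function $(s-\alpha)^\beta F(s)$ extends holomorphically to $\re s\ge\alpha$, with value $\gamma\ne0$ at $\alpha$. Then
\[
\sum_{k\le X}f_k\sim\frac{\gamma}{\alpha(\beta-1)!}X^\alpha(\log X)^{\beta-1}.
\]
This is Delange's theorem \cite{Del54}; see also \cite[Theorem A]{PTZ25}.
\item[(L)] If $\chi$ is a nontrivial character of the abelian group $\Gamma$, then $L(s,\chi)$ is entire, $L(1,\chi)\ne0$, and the Euler product converges at $s=1$ to $L(1,\chi)$. See \cite[Chapter 7]{Nar04} and \cite{Ros99}.
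\end{itemize}

\begin{lemma}\label{lem:mean}
The product defining $c$ converges to a positive number, and the following hold.
\begin{itemize}
\item[(a)] $\E N(X)\sim cX^{1/a}(\log X)^{b-1}$.
\item[(b)] If the normal subgroup $U$ omits an element of weight $a$, then uniformly for $X\ge2$ and $d\ge1$,
\[
A_U(X/d)\ll d^{-2/(3a)}X^{1/a}(\log X)^{b-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be any normal subgroup, and let $b_U$ be the number of $\Gamma$-orbits on the conjugacy classes $C\subseteq U$ of $G$ of weight $a$. The permutation character of this action is $b_U+\chi_1+\dots+\chi_r$, where the $\chi_i$ are nontrivial characters of $\Gamma$. For $p\notin S_0$, the Frobenius element ${\rm Fr}_p\in\Gamma$ acts by $C\mapsto C^{|p|}$. The generating series $\sum_t|t|^{-s}$ of the types counted by $A_U$ is therefore $Z(s)=\prod_pZ_p(s)$, where $Z_p=1$ for $p\in S_0$, and otherwise
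\[
Z_p(s)=\sum_{\substack{C\subseteq U\\C^{|p|}=C}}|p|^{-w(C)s}
=1+\Big(b_U+\sum_i\chi_i({\rm Fr}_p)\Big)|p|^{-as}+O\big(|p|^{-(a+1)\re s}\big)
\]
for $\re s>0$. Hence $Z(s)=\zeta_K(as)^{b_U}R(s)$, where $R(s)$ is $\prod_iL(as,\chi_i)$ times an Euler product converging absolutely and locally uniformly for $\re s>1/(a+1)$. By (L), the function $R$ is holomorphic in that half plane and
\[
R(1/a)=\prod_{p\nmid\infty}(1-|p|^{-1})^{b_U}Z_p(1/a)>0.
\]
If $b_U\ge1$, then (T) gives
\begin{equation}\label{eq:AU}
A_U(X)\sim\frac{\rho_K^{\,b_U}R(1/a)}{a^{b_U-1}(b_U-1)!}X^{1/a}(\log X)^{b_U-1}.
\end{equation}
If $b_U=0$, then $U$ has no element of weight $a$, so $Z(s)$ converges at some real $s\in(0,1/a)$ and $A_U(X)\le Z(s)X^s$.

For (a), take $U=G$. Lemma \ref{lem:types} and \eqref{eq:AU} give
\[
\E N(X)=\frac{\kappa(G)}{|G|^{|S_0|}}\sum_{\psi\in\prod_{p\in S_0}\Sigma_p}A_G\bigg(\frac{X}{\prod_{p\in S_0}D_p(\psi_p)}\bigg)
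\sim\kappa(G)A_G(X)\prod_{p\in S_0}\lambda_p.
\]
Since $Z_p(1/a)=\lambda_p$ for $p\notin S_0$, this proves (a) and the assertion about $c$.

For (b) we have $b_U\le b-1$, so in both cases $A_U(Y)\ll Y^{1/a}(1+\log Y)^{b-2}$ for $Y\ge1$. We may assume $d\le X$, as otherwise $A_U(X/d)=0$. Then
\[
(1+\log(X/d))^{b-2}\le(1+\log X)^{b-2}(1+\log d).
\]
This is clear for $b\ge2$, and for $b=1$ it reads $1+\log X\le(1+\log d)(1+\log(X/d))$. Now (b) follows from $1+\log d\ll d^{1/(3a)}$.
\end{proof}

\section{Applying the second moment method}\label{sec:var}

We now prove the following result. Theorem \ref{thm:main} is the case of the discriminant ordering.

\begin{theorem}\label{thm:general}
Let $\sG$ have Malle--Bhargava moments, let $G$ be a nontrivial finite group, and let $N(X)$ be the counting function of an ordering.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, almost surely $N(X)=o(X^{1/a+\epsilon})$.
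\item[(ii)] If $G$ is generated by its elements of weight $a$, then almost surely
\[
N(X)\sim cX^{1/a}(\log X)^{b-1}.
\]
\end{itemize}
\end{theorem}

\subsection{Bounding the variance}

\begin{lemma}\label{lem:var}
If $G$ is generated by its elements of weight $a$, then for $X\ge2$,
\[
\Var N(X)\ll X^{2/a}(\log X)^{2b-4}.
\]
\end{lemma}

\begin{proof}
The square $N(X)^2$ counts pairs of surjections. We regard a pair as one homomorphism $\sG\to G\times G$, whose image $H$ surjects onto both factors. By \eqref{eq:moments} and \eqref{eq:sum}, the expected number of pairs with $H=G\times G$ is
\[
\sum_{\psi,\psi'\in\Psi_X}\E\,\#\Epi\big(\sG,(G\times G,S_X,(\psi,\psi'))\big)
=|\Psi_X|^2\,\frac{\kappa(G)^2}{|G|^{2|S_X|}}=(\E N(X))^2.
\]
So the variance is exactly the expected number of pairs with $H\ne G\times G$. There are finitely many such $H$, and we fix one. Put
\[
U_1=\{g:(g,1)\in H\},\qquad U_2=\{g:(1,g)\in H\}.
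\]
As $H$ is proper and surjects onto both factors, these are proper normal subgroups of $G$. By hypothesis, each of them omits an element of weight $a$.

For an $H$-type $t$, let $|t|_1$ and $|t|_2$ be the sizes of its two projections to $G$. A pair with image $H$ is a surjection $\sG\to H$ whose type satisfies $|t|_1,|t|_2\le X$. Let $B(X)$ be the number of such types. By Lemma \ref{lem:types}, summed over the local data at $S_0$, the expected number of these pairs is $O(B(X))$.

Again because $H$ surjects onto both factors, each nontrivial conjugacy class of $H$ is of exactly one of three kinds:
\begin{itemize}
\item $C\times1$, with $C\subseteq U_1$ a conjugacy class of $G$;
\item $1\times C$, with $C\subseteq U_2$ a conjugacy class of $G$;
\item \emph{mixed}, meaning that both projections are nontrivial.
\end{itemize}
Sorting the places by kind splits $t$ into a $G$-type $t'$ with classes in $U_1$, a $G$-type $t''$ with classes in $U_2$, and an $H$-type $e$ whose nontrivial classes are all mixed. These three determine $t$, and $|t|_1=|t'|\,|e|_1$ and $|t|_2=|t''|\,|e|_2$. Lemma \ref{lem:mean}(b) now gives
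\[
B(X)\le\sum_eA_{U_1}\Big(\frac X{|e|_1}\Big)A_{U_2}\Big(\frac X{|e|_2}\Big)
\ll X^{2/a}(\log X)^{2b-4}\sum_e\big(|e|_1|e|_2\big)^{-2/(3a)}.
\]
A mixed class at $p$ contributes a factor of at least $|p|^{2a}$ to $|e|_1|e|_2$. The last sum is therefore at most $\prod_{p\notin S_0}(1+|H|\,|p|^{-4/3})$, which is finite.
\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}

If $Y_j\ge0$ are random variables with $\sum_j\E Y_j<\infty$, then almost surely $\sum_jY_j<\infty$, and so $Y_j\to0$. We use this once for each part.

\begin{proof}[Proof of (i)]
Take $Y_j=N(2^j)/2^{j(1/a+\epsilon)}$. The means are summable by Lemma \ref{lem:mean}(a), so $Y_j\to0$ almost surely. Since $N$ is nondecreasing, $N(X)/X^{1/a+\epsilon}\le2^{1/a+\epsilon}Y_j$ whenever $2^{j-1}\le X\le2^j$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $M(X)=cX^{1/a}(\log X)^{b-1}$ and $X_j=\exp(j^{2/3})$, and take
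\[
Y_j=\bigg(\frac{N(X_j)-\E N(X_j)}{M(X_j)}\bigg)^2.
\]
By Lemma \ref{lem:var}, $\E Y_j\ll(\log X_j)^{-2}=j^{-4/3}$, so $Y_j\to0$ almost surely. With Lemma \ref{lem:mean}(a), this shows that $N(X_j)/M(X_j)\to1$ almost surely. For $X_j\le X\le X_{j+1}$, monotonicity gives
\[
\frac{N(X_j)}{M(X_{j+1})}\le\frac{N(X)}{M(X)}\le\frac{N(X_{j+1})}{M(X_j)}.
\]
Since $X_{j+1}/X_j\to1$, we have $M(X_{j+1})/M(X_j)\to1$. Both outer terms therefore tend to $1$ almost surely.
\end{proof}

\section{Realizing the Malle--Bhargava moments}\label{sec:exist}

This section proves Theorem \ref{thm:exist}. We first find an inequality that every normalization must satisfy, and then construct a random group with $\kappa(H)=|H|$.

\subsection{The factor from roots of unity}

\begin{proof}[Proof of Theorem \ref{thm:exist}(i)]
Suppose that $\sG$ satisfies \eqref{eq:moments}. Let $T$ be a finite set of finite places with $|p|\equiv1\pmod{m^2}$. Such sets can be arbitrarily large, since infinitely many places split completely in $K(\mu_{m^2})$. For a finite abelian group $A$, let $V(A)$ be the group of homomorphisms $\pi:\sG\to A$ that are unramified outside $T\cup P_\infty$ and have $\pi_p$ trivial for $p\mid\infty$. There is an exact sequence
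\[
0\to V(\Z/m\Z)\to V(\Z/m^2\Z)\to V(\Z/m\Z),
\]
so every group with local data satisfies
\begin{equation}\label{eq:obstruction}
|V(\Z/m^2\Z)|\le|V(\Z/m\Z)|^2=|V((\Z/m\Z)^2)|.
\end{equation}

If $B$ is a finite abelian group killed by $m^2$ and $p\in T$, then $|\Hom(G_{K_p},B)|=|B|^2$ by \eqref{eq:tame}. For $A$ of order $m^2$, we sort the elements of $V(A)$ by their image $B$ and apply \eqref{eq:moments} with $S=T\cup P_\infty$ to get
\[
\E|V(A)|=\sum_{B\le A}\kappa(B)\,|B|^{|T|-|P_\infty|}.
\]
As $|T|\to\infty$ the term $B=A$ dominates, so \eqref{eq:obstruction} forces
\[
\kappa(\Z/m^2\Z)\le\kappa((\Z/m\Z)^2).
\]
For $\kappa^{\rm MB}$ the left side is $m\ge2$ and the right side is $1$.
\end{proof}

For example, take $K=\Q$ and $T=\{5,13,17\}$. Under $\kappa^{\rm MB}$, the left side of \eqref{eq:obstruction} would have mean $1+4+32=37$, and the right side would have mean $1+12+16=29$.

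\begin{remark}
The factor $|H^{\rm ab}[m]|^{-1}$ enters in \cite[Section 3]{Alb23} as the probability that a surjection $F\to H$ kills a relation $r_0$ chosen Haar randomly in the preimage of $F^{\rm ab}[m]$. The true probability can differ for two reasons: $F^{\rm ab}[m]$ need not map onto $H^{\rm ab}[m]$, and the preimage contains $[F,F]$. For $H=A_5$ the probability is $1/60$ rather than $1$, so the limiting $A_5$-moments of that construction are $1/60$ of the stated ones. For this reason we have taken the moments, rather than the construction, as the meaning of $\mu_K^{\rm MB}$.
\end{remark}

\subsection{Constructing a random group with local data}

We use that $\Hom(G_{K_p},H)$ is finite for every finite group $H$, because $K_p$ has finitely many extensions of each degree.

\begin{proof}[Proof of Theorem \ref{thm:exist}(ii)]
Choose finite sets $P_\infty\subseteq T_1\subset T_2\subset\cdots$ exhausting the places of $K$. Let $F_j$ be the free profinite product of the groups $G_{K_p}$ for $p\in T_j$. Give it the natural local data at $T_j$ and trivial local data elsewhere. Let $\sF_j$ be its quotient by the closed normal subgroup generated by $|T_j|-1$ independent Haar random elements.

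Fix $(H,S,\psi)$ and suppose $T_j\supseteq S$. There are $|H|^{|T_j|-|S|}$ homomorphisms $F_j\to H$ that agree with $\psi$ on $S$ and are unramified outside $S$, one for each choice of Frobenius images at $T_j\setminus S$. The proportion that are surjective tends to $1$ as $j\to\infty$. Each surjective one kills all the relations with probability $|H|^{1-|T_j|}$. Hence
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\E\,\#\Epi(\sF_j,(H,S,\psi))=|H|^{1-|S|}.
\end{equation}
Let $h_j(H,S)$ be the number of homomorphisms $\sF_j\to H$ unramified outside $S$. Summing \eqref{eq:limit} over subgroups of $H$ and local data at $S$ shows that $\E h_j(H,S)$ is bounded in $j$. As $h_j(H,S)^2=h_j(H\times H,S)$, the second moments are bounded too.

We next extract a limit. For a group with local data $\sH$, consider all homomorphisms to groups of order at most $k$ that are unramified outside $T_k$. Let $\sH^{(k)}$ be the quotient of $\sH$ by the intersection of their kernels, with the induced local data at $T_k$ and trivial local data elsewhere. The groups $\sH$ and $\sH^{(k)}$ have the same homomorphisms of this kind. It follows that $(\sH^{(k+1)})^{(k)}=\sH^{(k)}$, and that
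\begin{equation}\label{eq:trunc}
\Epi(\sH^{(k)},(H,S,\psi))=\Epi(\sH,(H,S,\psi))\qquad\text{if }|H|\le k\text{ and }S\subseteq T_k.
\end{equation}

Let $\Omega_k$ be the countable set of isomorphism classes of finite groups with local data trivial outside $T_k$. It has finitely many members of each order. The class of $\sF_j^{(k)}$ is a random element of $\Omega_k$, measurable because it depends only on the images of the relations in the finite group $F_j^{(k)}$. Moreover,
\[
\log|\sF_j^{(k)}|\le\sum_{|H|\le k}h_j(H,T_k)\log|H|,
\]
and the right side has bounded mean. By Markov's inequality, the laws of the $\sF_j^{(k)}$ are tight for each fixed $k$. A diagonal argument gives a subsequence of $j$ along which, for every $k$, they converge to a probability measure $\nu_k$ on $\Omega_k$. On a countable discrete set this convergence holds in total variation, so $\sH\mapsto\sH^{(k)}$ sends $\nu_{k+1}$ to $\nu_k$.

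Kolmogorov's extension theorem now gives a random sequence $(\sG_k)$ such that $\sG_k$ has law $\nu_k$ and $\sG_{k+1}^{(k)}\cong\sG_k$. Fix representatives of the classes, and these isomorphisms, once and for all. The resulting surjection $\sG_{k+1}\to\sG_k$ respects the local data at $T_k$ and is unramified outside $T_k$. So $\sG=\varprojlim\sG_k$ inherits local data at every place, and the projection $\sG\to\sG_k$ has the same two properties.

Every homomorphism from $\sG$ to a finite group factors through some $\sG_k$. Thus $\Epi(\sG,(H,S,\psi))$ is the union of the sets $\Epi(\sG_k,(H,S,\psi))$ with $k\ge|H|$ and $T_k\supseteq S$, and these all coincide by \eqref{eq:trunc}. Its size is therefore the limit in distribution of $\#\Epi(\sF_j,(H,S,\psi))$ along the subsequence. These variables have bounded second moments, so their means converge to its mean. By \eqref{eq:limit}, that mean is $|H|^{1-|S|}$.
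\end{proof}

\end{document}
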